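\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}

\DeclareMathOperator{\alt}{alt}
\newcommand{\QZ}{{\rm QZ}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\ov}{\overline}

\begin{document}

\title[A short proof of the extension theorem for quasi-cocycles]{A short proof of the extension theorem for higher dimensional quasi-cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quasi-cocycles, hyperbolically embedded subgroups, bounded cohomology}

\begin{abstract}
Frigerio, Pozzetti and Sisto proved that alternating quasi-cocycles of any positive degree, with any normed coefficients, extend up to bounded error from a hyperbolically embedded family of subgroups to the ambient group. We give a short proof that starts from the definition of a hyperbolic embedding and uses hyperbolicity only through one thin quadrilateral. The factor in the resulting estimate on the defect is linear in the degree, instead of quadratic. We also show that the quasi-cocycles need not be alternating.
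\end{abstract}

\maketitle

One way to produce bounded cohomology classes of a group is to construct them on a well-understood subgroup and then extend them. For a hyperbolically embedded subgroup this can be done for every exact class, by extending a primitive. Primitives of degree one were treated by Hull and Osin~\cite{HO}, and those of arbitrary degree by Frigerio, Pozzetti and Sisto~\cite{FPS}, who deduced that acylindrically hyperbolic groups have infinite-dimensional third bounded cohomology. The purpose of this note is to give a simpler, self-contained proof of their extension theorem.

\subsection*{The extension theorem}
Let $G$ be a group and let $V$ be a normed $\R[G]$-module, that is, a normed real vector space on which $G$ acts by linear isometries. An \emph{$n$-quasi-cocycle} is a homogeneous cochain $\varphi\colon G^{n+1}\to V$ whose \emph{defect} $D(\varphi)=\|\delta\varphi\|_\infty$ is finite. We write $\QZ^n(G,V)^G$ for the space of invariant $n$-quasi-cocycles, and $\QZ^n_{\alt}(G,V)^G$ for the subspace of alternating ones.

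\begin{thmintro}[{\cite[Theorems 1 and 4.2]{FPS}}]\label{main}
Let $\{H_\lambda\}_{\lambda\in\Lambda}$ be hyperbolically embedded in $G$, let $V$ be a normed $\R[G]$-module, and let $U_\lambda\subseteq V$ be an $H_\lambda$-invariant subspace for each $\lambda$. In each degree $n\geq 1$ there is a linear map
\[
\Theta\colon \bigoplus_{\lambda\in\Lambda}\QZ^n_{\alt}(H_\lambda,U_\lambda)^{H_\lambda}\to \QZ^n_{\alt}(G,V)^G
\]
such that, for all $\varphi=(\varphi_\lambda)_{\lambda\in\Lambda}$ and all $\lambda$, the restriction of $\Theta\varphi$ to $H_\lambda^{n+1}$ takes values in $U_\lambda$ and is at bounded distance from $\varphi_\lambda$.
\end{thmintro}

No finiteness assumption is made on $G$ or $\Lambda$, and $V$ need not be complete. We also recover the quantitative statements of~\cite[Section 4]{FPS}, with the factor $(n+1)(n+2)$ in the estimate on the defect replaced by $n+2$ (see Theorem~\ref{quantitative}).

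\subsection*{Relation to earlier proofs}
The recipe for $\Theta$ is due to Frigerio, Pozzetti and Sisto, who built on~\cite{HO} and on the treatment of amalgamated products in~\cite{BBFIPP}. One sets $\varphi$ to zero on small simplices, evaluates it on the averaged projection of a simplex to each coset, and sums over the cosets. The difficulty is to prove that only boundedly many cosets contribute to the coboundary.

Both~\cite[Lemma 3.9]{HO} and~\cite[Proposition 3.4]{FPS} do this one \emph{edge} at a time. They order the cosets on which the endpoints of the edge have distant projections, and locate the place in this order where the projection of a third vertex switches from one endpoint to the other. We instead discard one coset for each \emph{vertex} of the simplex. The statement that singles out this coset, Lemma~\ref{fork}, involves no constants and does not use hyperbolicity. All remaining cosets are then handled by the remark that a graph on three vertices with no isolated vertex is connected.

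Two other parts of the argument of~\cite{FPS} also disappear. First, we project in the relative Cayley graph itself, so we need neither a coned-off graph nor the stability of quasi-geodesics. Second, we do not truncate the projection of a simplex, so we need neither the trace operators nor the analysis of their failure to commute with the boundary. The sum over cosets is then visibly a chain map on the cochains that vanish on small simplices, a fact which is implicit in the proof of~\cite[Theorem 4.1]{FPS}.

We claim no novelty for the two facts about projections on which the count rests, and we prove both in full. Lemma~\ref{close} is the usual bounded penetration property, and the equality of projections in the proof of Lemma~\ref{fork} is the analogue of~\cite[Lemma 3.3]{FPS}. Nearest point projections in the relative Cayley graph were studied along these lines by Bestvina, Bromberg, Fujiwara and Sisto~\cite[Section 5]{BBFS}.

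An exposition of the proof in~\cite{FPS} can be found in~\cite[Chapter 9]{CFHM}. For real-valued quasimorphisms, Tao~\cite{Tao} has simplified the argument of Hull and Osin by minimizing over paths. He leaves open whether his approach extends to other coefficients or to higher degrees, and we do not use it.

\subsection*{Non-alternating quasi-cocycles}
It is asked in the introduction of~\cite{FPS} whether alternation can be dropped from Theorem~\ref{main}. The issue is that, in degree at least two, a quasi-cocycle need not be at bounded distance from an alternating one~\cite[Remark 1.1]{FPS}. In Section~\ref{appl:sec} we observe that the answer is positive.

\begin{thmintro}\label{nonalt}
Theorem~\ref{main} remains true when $\QZ^n_{\alt}$ is replaced by $\QZ^n$ on both sides.
\end{thmintro}

\section{Basic facts about cochains}\label{cochains:sec}

An \emph{$n$-simplex} in a set $Y$ is an element of $Y^{n+1}$. We denote by $C^n(Y,V)$ the space of maps $\varphi\colon Y^{n+1}\to V$, and by $\|\varphi\|_\infty\in[0,\infty]$ the supremum norm. The coboundary is
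\[
\delta\varphi(y_0,\ldots,y_{n+1})=\sum_{i=0}^{n+1}(-1)^i\varphi(y_0,\ldots,\widehat{y_i},\ldots,y_{n+1})\ .
\]
A cochain is \emph{alternating} if it changes sign whenever two arguments are exchanged. A cochain on a subgroup $H\leq G$ is \emph{invariant} if $\varphi(h\ov y)=h\varphi(\ov y)$ for all $h\in H$ and all simplices $\ov y$ in $H$. Both properties are preserved by $\delta$.

We extend every cochain multilinearly to formal linear combinations of points of $Y$. If the $\mu_i$ are convex combinations of points, then $\varphi(\mu_0,\ldots,\mu_n)$ is an average of values of $\varphi$, so its norm is at most $\|\varphi\|_\infty$. It vanishes if $\varphi$ is alternating and $\mu_i=\mu_j$ for some $i\neq j$. Moreover, averaging the definition of $\delta$ gives
\begin{equation}\label{average}
\delta\varphi(\mu_0,\ldots,\mu_{n+1})=\sum_{i=0}^{n+1}(-1)^i\varphi(\mu_0,\ldots,\widehat{\mu_i},\ldots,\mu_{n+1})\ .
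\end{equation}

\section{Projections in the relative Cayley graph}\label{proj:sec}

Let $\{H_\lambda\}_{\lambda\in\Lambda}$ be a family of subgroups which, together with a subset $X$, generates $G$. Let $\Gamma$ be the Cayley graph of $G$ with respect to the alphabet $X\sqcup\bigsqcup_\lambda (H_\lambda\setminus\{1\})$, and let $d$ be its path metric. Distinct letters label distinct edges, even if they represent the same element of $G$.

Set $\calB=\bigsqcup_\lambda G/H_\lambda$. By a \emph{coset} we mean an element of $\calB$, so a coset remembers its index $\lambda$. If $B=gH_\lambda$, a \emph{$B$-edge} is an edge with endpoints in $B$ whose label comes from the summand $H_\lambda\setminus\{1\}$. Any two distinct points of $B$ are joined by a $B$-edge, and each edge is a $B$-edge for at most one $B$. Let $d_B\colon G\times G\to[0,\infty]$ be the path metric of the graph obtained from $\Gamma$ by deleting the $B$-edges. Note that $d\leq d_B$ and $d_{gB}(gx,gy)=d_B(x,y)$.

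\begin{defn}[\cite{DGO}]
The family $\{H_\lambda\}_{\lambda\in\Lambda}$ is \emph{hyperbolically embedded} in $G$ if $X$ can be chosen so that $\Gamma$ is hyperbolic and, for every coset $B$, every $d_B$-bounded subset of $B$ is finite.
\end{defn}

From now on we fix such a family and such an $X$. By hyperbolicity there is an integer $\kappa\geq 0$ such that each vertex on a side of a geodesic quadrilateral in $\Gamma$ is within distance $\kappa$ of a vertex on one of the other three sides. We put $L=8\kappa+5$.

\begin{defn}
The \emph{projection} of $x\in G$ to a coset $B$ is the non-empty set
\[
\pi_B(x)=\{p\in B \mid d(x,p)=d(x,B)\}\ .
\]
We say that $B$ \emph{separates} $x$ from $y$ if every geodesic of $\Gamma$ from $x$ to $y$ contains a $B$-edge.
\end{defn}

Looking at a single geodesic, we see that at most $d(x,y)$ cosets separate $x$ from $y$. The next lemma is our only use of hyperbolicity. Its proof is standard; compare~\cite[Lemma 2.8]{FPS} and~\cite[Section 5]{BBFS}.

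\begin{lemma}\label{close}
If $B$ does not separate $x$ from $y$, then $d_B(p,q)\leq L$ for all $p\in\pi_B(x)$ and $q\in\pi_B(y)$.
\end{lemma}

\begin{proof}
Choose geodesics $\alpha=[p,x]$ and $\beta=[q,y]$, and a geodesic $\gamma=[x,y]$ with no $B$-edge. Together with a side $[p,q]$ of length at most $1$, they form a quadrilateral. Every vertex $u$ of $\alpha$ satisfies $d(u,B)=d(u,p)$, so $\alpha$ has no $B$-edge, and the same goes for $\beta$. Hence $d_B=d$ along each of $\alpha,\beta,\gamma$.

Put $r=2\kappa+1$. We claim that some vertex $a\in\beta\cup\gamma$ satisfies $d_B(p,a)\leq r$. If $\alpha$ has length at most $\kappa$, take $a=x$. Otherwise let $u\in\alpha$ be the vertex with $d(u,p)=\kappa+1$. The ball of radius $\kappa$ about $u$ misses $B$, so it contains a vertex $a\in\beta\cup\gamma$, and $d_B(u,a)\leq\kappa$. This proves the claim. Symmetrically, some vertex $b\in\alpha\cup\gamma$ satisfies $d_B(q,b)\leq r$.

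If $a\in\beta$, then $d_B(a,q)=d(a,q)\leq r+1$, so $d_B(p,q)\leq 2r+1$. The case $b\in\alpha$ is symmetric. Otherwise $a,b\in\gamma$, so $d_B(a,b)=d(a,b)\leq 2r+1$ and $d_B(p,q)\leq 4r+1=L$.
\end{proof}

Taking $x=y$ shows that $\pi_B(x)$ is finite. We may therefore form the convex combination
\[
\mu_B(x)=\frac{1}{|\pi_B(x)|}\sum_{p\in\pi_B(x)}p\ .
\]
It satisfies $\mu_{gB}(gx)=g\mu_B(x)$ for all $g\in G$, and $\mu_B(x)=x$ if $x\in B$.

\section{The projections of a simplex}\label{simplex:sec}

\begin{lemma}\label{fork}
Given $x,y,z\in G$, there is at most one coset $B$ which separates $x$ from both $y$ and $z$ and satisfies $\pi_B(y)\neq\pi_B(z)$.
\end{lemma}

\begin{proof}
Every coset $A$ has diameter at most $1$, so for all $u,v\in G$
\begin{equation}\label{through}
d(u,v)\leq d(u,A)+1+d(A,v)\ .
\end{equation}
Consequently, if a geodesic from $u$ to $v$ contains an $A$-edge, then equality holds in~\eqref{through} and that edge starts at distance $d(u,A)$ from $u$.

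Let $B\neq C$ be cosets, each separating $x$ from both $y$ and $z$, with $d(x,B)\leq d(x,C)$. It suffices to prove that $\pi_B(y)=\pi_B(z)$.

Take any $p\in\pi_B(x)$ and $q\in\pi_B(y)$. Since $d(x,y)=d(x,p)+1+d(q,y)$, we have $p\neq q$, and the concatenation of a geodesic $[x,p]$, a $B$-edge and a geodesic $[q,y]$ is a geodesic. It must contain a $C$-edge. This edge starts at distance $d(x,C)\geq d(x,p)$ from $x$ and is not the $B$-edge, so it lies in $[q,y]$. Thus the inequality
\[
d(b,y)\leq d(b,C)+1+d(C,y)\qquad (b\in B)
\]
is an equality at every $b$ minimizing the left-hand side. It follows that the two sides are minimized by the same points. In other words, $\pi_B(y)$ is the set of points of $B$ nearest to $C$. By the same argument, so is $\pi_B(z)$.
\end{proof}

\begin{prop}\label{count}
Let $n\geq 2$ and $x_0,\ldots,x_n\in G$. For all but at most $n+1$ cosets $B$, either $\pi_B(x_i)=\pi_B(x_j)$ for some $i\neq j$, or $\bigcup_i\pi_B(x_i)$ has $d_B$-diameter at most $4L$.
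\end{prop}

\begin{proof}
For each $i\in\{0,\ldots,n\}$, choose distinct $j,k\in\{0,1,2\}\setminus\{i\}$ and discard the coset, if any, that Lemma~\ref{fork} associates to $(x,y,z)=(x_i,x_j,x_k)$.

Let $B$ be a remaining coset for which the sets $\pi_B(x_i)$ are pairwise distinct. Call two distinct indices \emph{adjacent} if $B$ does not separate the corresponding points. Since $B$ was not discarded, every index is adjacent to one of $0,1,2$. In particular the graph spanned by $0,1,2$ has no isolated vertex, so it is connected. Hence any two indices are joined by a path of length at most $4$, and Lemma~\ref{close} gives the conclusion.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof:sec}

Fix any real number $R\geq 4L$. A simplex in a coset $B$ is \emph{small} if its set of vertices has $d_B$-diameter at most $R$. For $n\geq 0$ set
\[
\calC^n=\bigoplus_{\lambda\in\Lambda}C^n(H_\lambda,U_\lambda)^{H_\lambda}\ ,\qquad \|\varphi\|_\infty=\max_\lambda\|\varphi_\lambda\|_\infty\ ,
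\]
and let $\calC^n_0\subseteq\calC^n$ consist of those $\varphi$ such that each $\varphi_\lambda$ vanishes on the small simplices of $H_\lambda$. Faces of small simplices are small, so $\calC_0^\bullet$ is a subcomplex of $\calC^\bullet$.

For $\varphi\in\calC^n$ and $B=gH_\lambda$, define $\varphi_B\in C^n(B,V)$ by $\varphi_B(\ov b)=g\varphi_\lambda(g^{-1}\ov b)$. By invariance of $\varphi_\lambda$, this does not depend on the choice of $g$.

\begin{prop}\label{chainmap}
The formula
\[
E\varphi(x_0,\ldots,x_n)=\sum_{B\in\calB}\varphi_B\bigl(\mu_B(x_0),\ldots,\mu_B(x_n)\bigr)
\]
defines a chain map $E\colon\calC_0^\bullet\to C^\bullet(G,V)^G$ which preserves alternating cochains. Moreover:
\begin{enumerate}
\item the restriction of $E\varphi$ to $H_\lambda^{n+1}$ is $\varphi_\lambda$;
\item if $\varphi$ is alternating of degree $n\geq 2$, then $\|E\varphi\|_\infty\leq (n+1)\|\varphi\|_\infty$.
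\end{enumerate}
\end{prop}

\begin{proof}
If $B$ separates no two of the $x_i$, then by Lemma~\ref{close} its term is an average of values of $\varphi_B$ on small simplices, and hence vanishes. So the sum is finite. Clearly $E$ is linear and preserves alternating cochains. The cochain $E\varphi$ is invariant because $\varphi_B$ and $\mu_B$ depend equivariantly on $B$, and $\delta E=E\delta$ by~\eqref{average}.

Two points of $H_\lambda$ are equal or joined by an $H_\lambda$-edge, so no other coset separates them. This gives (1). In the situation of (2), Proposition~\ref{count} shows that at most $n+1$ terms are non-zero, and each has norm at most $\|\varphi\|_\infty$.
\end{proof}

Let $T\colon\calC^n\to\calC^n_0$ be the linear map that replaces the values on small simplices by zero. It preserves alternating cochains and does not increase norms. The number
\[
K(\varphi)=\|\varphi-T\varphi\|_\infty
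\]
is the largest norm of a value of $\varphi$ on a small simplex. It is finite, because only finitely many $\varphi_\lambda$ are non-zero and every small simplex of $H_\lambda$ has an $H_\lambda$-translate in the finite set $\{h\in H_\lambda\mid d_{H_\lambda}(1,h)\leq R\}$.

The following statement contains Theorem~\ref{main}. It corresponds to~\cite[Theorems 4.1 and 4.2]{FPS}, where the threshold in the definition of $K(\varphi)$ is likewise any sufficiently large constant.

\begin{thm}\label{quantitative}
Let $\Theta=E\circ T\colon \calC^\bullet\to C^\bullet(G,V)^G$. If $n\geq 1$ and $\varphi\in\calC^n$ is alternating, then $\Theta\varphi$ is alternating, and:
\begin{enumerate}
\item the restriction of $\Theta\varphi$ to $H_\lambda^{n+1}$ takes values in $U_\lambda$ and is within $K(\varphi)$ of $\varphi_\lambda$;
\item $\|\Theta\varphi\|_\infty\leq (n+1)\|\varphi\|_\infty$ if $n\geq 2$;
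\item $\|\delta\Theta\varphi-\Theta\delta\varphi\|_\infty\leq 2(n+2)K(\varphi)$;
\item $\|\delta\Theta\varphi\|_\infty\leq (n+2)\bigl(\|\delta\varphi\|_\infty+2K(\varphi)\bigr)$.
\end{enumerate}
\end{thm}

\begin{proof}
Alternation, (1) and (2) follow from Proposition~\ref{chainmap} applied to $T\varphi$.

Since $E$ is a chain map, $\delta\Theta\varphi-\Theta\delta\varphi=E\psi$, where $\psi=\delta T\varphi-T\delta\varphi\in\calC_0^{n+1}$ is alternating. On a simplex that is not small, $\psi$ agrees with $\delta(T\varphi-\varphi)$. Such a simplex has two vertices at distance greater than $R$, so at most two of its faces are small. Hence $\|\psi\|_\infty\leq 2K(\varphi)$, and Proposition~\ref{chainmap}(2) in degree $n+1\geq 2$ gives (3). Finally, (4) follows from (3) and from (2) applied to $\delta\varphi$.
\end{proof}

\begin{rem}
The truncation $T$ is not a chain map in general. Thus Proposition~\ref{chainmap} is consistent with the examples in~\cite[Proposition 4]{FPS} of non-exact bounded classes that do not extend.
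\end{rem}

\section{Non-alternating quasi-cocycles and bounded cohomology}\label{appl:sec}

Let $\alt$ be the usual chain map that takes the signed average over all permutations of the vertices of a simplex. We use the same symbol for its dual on cochains. Recall the standard homotopy from $\alt$ to the identity. On real chains of a group, set $s_0=0$ and
\[
s_k(\ov x)=x_0*\bigl(\ov x-\alt\ov x-s_{k-1}\partial\ov x\bigr)\ ,\qquad \ov x=(x_0,\ldots,x_k)\ ,
\]
where $x_0*{}$ prepends the vertex $x_0$ to each simplex. By induction the chain in parentheses is a cycle, so $\partial s+s\partial={\rm id}-\alt$. Each $s_k$ is equivariant and bounded for the $\ell^1$-norm. Dually, we obtain linear maps $S\colon\calC^k\to\calC^{k-1}$, $k\geq 1$, which preserve boundedness and satisfy
\[
\varphi=\alt\varphi+\delta S\varphi+S\delta\varphi\ .
\]

\begin{proof}[Proof of Theorem~\ref{nonalt}]
The map $\Theta=E\circ T$ is defined on all cochains of all degrees, alternating or not. For $\varphi\in\calC^n$ with $n\geq 1$ and $\delta\varphi$ bounded, put
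\[
\Psi\varphi=\Theta(\alt\varphi)+\delta\,\Theta(S\varphi)\ .
\]
This is linear in $\varphi$. Since $\alt\varphi$ is an alternating quasi-cocycle, $\delta\Psi\varphi=\delta\Theta(\alt\varphi)$ is bounded by Theorem~\ref{quantitative}. By Proposition~\ref{chainmap}(1), the restrictions of $\Psi\varphi$ to the subgroups $H_\lambda$ are the components of $T\alt\varphi+\delta TS\varphi\in\calC^n$. Subtracting this from $\varphi$ leaves
\[
({\rm id}-T)\alt\varphi+\delta({\rm id}-T)S\varphi+S\delta\varphi\ ,
\]
and each of these three terms is bounded. So $\Psi$ is the required map.
\end{proof}

For completeness, we recall how the applications in~\cite{FPS} follow. The \emph{exact bounded cohomology} $EH^n_b(G,V)$ is the kernel of the comparison map $H^n_b(G,V)\to H^n(G,V)$. It consists of the classes $[\delta\varphi]$ with $\varphi\in\QZ^{n-1}(G,V)^G$.

\begin{cor}[{\cite[Corollary 2]{FPS}}]\label{exact}
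For $n\geq 2$, every element of $\bigoplus_\lambda EH^n_b(H_\lambda,V)$ is the family of restrictions of a class in $EH^n_b(G,V)$.
\end{cor}

\begin{proof}
Take $U_\lambda=V$, and write the element as $([\delta\varphi_\lambda])_\lambda$ with all but finitely many $\varphi_\lambda$ equal to zero. Then $[\delta\Psi\varphi]$ has the required restrictions.
\end{proof}

An acylindrically hyperbolic group $G$ contains a hyperbolically embedded subgroup $H\cong F_2\times N$ with $N$ finite (\cite[Theorem 1.2]{Osin} and~\cite[Theorem 6.14]{DGO}). Since $H^3(H,\R)=0$ and $F_2$ is a retract of $H$, Corollary~\ref{exact} shows that the restriction $EH^3_b(G,\R)\to H^3_b(F_2,\R)$ is onto. By a theorem of Soma~\cite{Soma}, the target has the dimension of the continuum, even modulo classes of zero seminorm. Restriction does not increase seminorms, so $EH^3_b(G,\R)$ has at least this dimension, even modulo classes of zero seminorm.

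\end{document}
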